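\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{remark}[pro]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Gb}{\mathbb P_n^\beta}
\newcommand{\tW}{\widetilde W}
\newcommand{\hF}{\widehat F_n}
\newcommand{\om}{\overline m}
\newcommand{\ep}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Crystallization of 1D Log Gases without Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the crystallization theorem of Sandier and Serfaty for one-dimensional log gases: the lattice minimizes the renormalized energy $W$, weighted Fekete sets converge to it at the microscopic scale, and thermal states approach it as $\beta\to\infty$.

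We cut the electric field at a height $\eta$ above the real line. The energy above the cut is nonnegative, and the energy below it is a pair interaction with an explicit convex integrable kernel. Small $\eta$ gives lower semicontinuity and large $\eta$ gives the sharp constant. No screening, periodic approximation or mass displacement is needed. The assumptions on the potential are weaker than the original ones, and the excess energy of thermal states is shown to be $O(\beta^{-1}\log\beta)$.
\end{abstract}

\section{Introduction}

In \cite{SS}, Sandier and Serfaty proved that a log gas on the line crystallizes when its temperature tends to zero. The model is the probability law on $\R^n$
\begin{equation}\label{law}
d\Gb=\frac1{Z_n^\beta}e^{-\frac\beta2w_n}\,dx_1\cdots dx_n,\qquad
w_n=-\sum_{i\ne j}\log|x_i-x_j|+n\sum_{i=1}^nV(x_i),
\end{equation}
whose ground states are the weighted Fekete sets. Their result has two halves. First, a renormalized energy $W$, defined for infinite configurations, is smallest on the lattice. Second, the microscopic limits of the gas have an average $W$ which exceeds the minimum by an amount vanishing as $\beta\to\infty$. We give a simpler proof of both halves.

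The original argument has four substantial ingredients. A mass displacement makes the energy density bounded below, and an abstract two-scale theorem gives lower semicontinuity. A screening construction cuts a field along the boundary of a box and reduces the minimization to periodic configurations. Finally, screened fields are pasted together into test configurations.

The truncation method of Rougerie--Serfaty \cite{RS} and Petrache--Serfaty \cite{PS1} removes the first ingredient, for a variant of $W$ in which two limits are interchanged, but screening remains in \cite{PS1}. It also underlies Lebl\'e's uniqueness theorem \cite{Le1}, the large deviation principle of \cite{LS}, and the passage in \cite{PS2} from universal optimality \cite{CK} to renormalized energies. The closest work to ours is \cite{Le2}. There convexity is applied to a pair energy of stationary processes, and screening is used to compare that energy with the electric one.

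We use none of the four ingredients. The proof rests on the identity
\begin{equation}\label{kernel}
-\pi\log|t|=-\frac\pi2\log(t^2+4\eta^2)+K_\eta(t),\qquad
K_\eta(t)=\frac\pi2\log\Big(1+\frac{4\eta^2}{t^2}\Big).
\end{equation}
For a neutral system, the first kernel computes the energy of the electric field above height $\eta$, so its contribution is nonnegative. The second is positive, integrable, and convex on $(0,\infty)$. When $\eta$ is small, \eqref{kernel} acts as a truncation. The main point is that it can also be used with $\eta$ \emph{large}. The first contribution is then exponentially small for the lattice and can be discarded, while the second is minimized by Jensen's inequality. Compactness comes from the fact that the fields are Herglotz functions, which are controlled by their value at a single point.

Several of the ideas are borrowed. From \cite{SS} we take the splitting of $w_n$, the averaging over blow-up centers, the use of the ergodic theorem, and the passage from energy bounds to Gibbs measures. Applying convexity to distances between $k$-th neighbors goes back at least to Ventevogel \cite{Ve}, and is used in \cite{SS,Le1,Le2}. Decompositions into a positive definite part and a short-range part are classical (see \cite{Lew}), and our use of small $\eta$ is modeled on \cite{PS1}. Stationary Herglotz functions were studied by Aizenman and Warzel \cite{AW}. Stationary planar fields are treated as random meromorphic functions in \cite{SWY}.

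We now fix the assumptions, recall the objects of \cite{SS}, and state the results. Theorem numbers for \cite{SS} refer to its arXiv version.

\subsection{Equilibrium measure and assumptions}

We assume that
\begin{equation}\label{A1}
V\text{ is lower semicontinuous and } V(x)/2-\log|x|\to+\infty\text{ as }|x|\to\infty .
\end{equation}
The functional $\mathcal F(\mu)=-\iint\log|x-y|\,d\mu\,d\mu+\int V\,d\mu$ then has a unique minimizer $\mu_0$ among probability measures, with compact support $\Sigma$ \cite{ST}. For a suitable constant $c$, the function $\zeta=-\log|\cdot|*\mu_0+V/2-c$ satisfies
\[
\zeta\ge0\ \text{ on }\R,\qquad \zeta=0\ \text{ on }\Sigma .
\]
In general these relations hold outside a set of zero capacity. As in \cite{SS}, we take them to hold everywhere. In our setting this is automatic for continuous $V$. Otherwise it is a normalization of $V$ on a null set, which does not affect $\Gb$. We further assume that
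\begin{equation}\label{A2}
\mu_0\text{ has a density }m_0\text{, continuous on $\R$ and positive a.e.\ on }\Sigma ,
\end{equation}
and, for the statements with temperature, that
\begin{equation}\label{A3}
\int_{|x|>1}e^{-\beta_1(V(x)/2-\log|x|)}\,dx<\infty\quad\text{for some }\beta_1>0 .
\end{equation}
The hypotheses of \cite{SS} imply these. They also require that $\Sigma$ be a finite union of intervals, and that $m_0$ be H\"older continuous with a square root lower bound. We will not need this.

\subsection{Marked electric fields}

We write $z=x+iy$ and identify a planar vector field $E$ with the function $f=E_1-iE_2$. For a real measure $\sigma$, the field $E$ is a gradient with divergence $2\pi\sigma$ exactly when $\bar\partial f=\pi\sigma$. We let $\theta_tf=f(\cdot+t)$ for $t\in\R$, and denote by $\delta_\R$ the length measure on the real axis.

Given $x_1,\dots,x_n$, let $\nu_n=\sum_i\delta_{x_i}$, $x_i'=nx_i$ and $m_0'=m_0(\cdot/n)$. The blown-up charge and its field are
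\[
\sigma_n=\sum_i\delta_{x_i'}-m_0'(t)\,dt,\qquad f_n(z)=\int\frac{d\sigma_n(t)}{z-t}.
\]
Fix $q\in[1,2)$ and let $X=\Sigma\times L^q_{\rm loc}(\R^2)$. We use the strong topology, so our convergence statements also hold for the weak one. The configuration is encoded by
\[
P_{\nu_n}=\frac1{|\Sigma|}\int_\Sigma\delta_{(x,\theta_{nx}f_n)}\,dx\ \in\mathcal P(X).
\]
For $m>0$, the class $\Ac_m$ consists of the fields such that
\begin{equation}\label{dbar}
\bar\partial f=\pi(\nu-m\delta_\R),\qquad \nu=\sum_{p\in\Lambda}\delta_p,
\end{equation}
where $\Lambda\subset\R$ is a set of distinct points and $\sup_{R>1}\nu(I_R)/R<\infty$, with $I_R=[-R/2,R/2]$. A measure $P\in\mathcal P(X)$ is \emph{admissible} if its first marginal is uniform on $\Sigma$, if $f\in\Ac_{m_0(x)}$ for $P$-a.e.\ $(x,f)$, and if $P$ is invariant under $(x,f)\mapsto(x,\theta_{\tau(x)}f)$ for every $C^1$ function $\tau$.

\subsection{The renormalized energy and its minimum}

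Fix cut-off functions $\chi_R:\R^2\to[0,1]$, all $L$-Lipschitz for some $L\ge1$, supported in $I_R\times\R$ and equal to $1$ on $I_{R-2}\times\R$. Following \cite{SS}, we set for $f\in\Ac_m$
\begin{gather*}
W(f,\chi)=\lim_{\ep\to0}\Big(\frac12\int_{\R^2\setminus\bigcup_pB(p,\ep)}\chi|f|^2+\pi\log\ep\sum_p\chi(p)\Big),\\
W(f)=\limsup_{R\to\infty}\frac{W(f,\chi_R)}R .
\end{gather*}
The field of the lattice $\frac1m\Z$ is $f^m(z)=\pi m(\cot\pi mz+i\operatorname{sgn}y)$. Our first statement is \cite[Theorem 2]{SS}.

\begin{theo}\label{thmin}
For every $m>0$ we have $\min_{\Ac_m}W=W(f^m)=-\pi m\log(2\pi m)$.
\end{theo}

Let $\tW(P)=\frac{|\Sigma|}\pi\int W(f)\,dP$ if $P$ is admissible, and $\tW(P)=+\infty$ otherwise. Let $P_{\Z/m}$ be the law of $\theta_uf^m$ with $u$ uniform in $[0,1/m]$. By Theorem \ref{thmin}, the minimum of $\tW$ is
\[
W_*=-\int_\Sigma m_0\log(2\pi m_0)\,dx,\qquad\text{attained at}\quad P_0=\frac{dx|_\Sigma}{|\Sigma|}\otimes P_{\Z/m_0(x)} .
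\]
To measure the distance to $P_0$, let $g_k(p)$ be the distance from $p\in\Lambda$ to the $k$-th point on its right. With $\psi(s)=s-1-\log s\ge0$, put
\[
\Dc(P)=|\Sigma|\int\sum_{p\in\Lambda\cap[0,1)}\ \sum_{k\ge1}\psi\Big(\frac{m_0(x)g_k(p)}k\Big)\,dP(x,f).
\]
A similar defect appears in \cite{Le1} for periodic configurations.

\subsection{From $w_n$ to $W$}

Define
\[
\hF=-\frac1n\iint_{s\ne t}\log|s-t|\,d\sigma_n(s)\,d\sigma_n(t),\qquad F_n=\hF+2\sum_i\zeta(x_i),
\]
both being $+\infty$ if two points coincide. The first identity below shows that these are the functionals of \cite{SS}. The short proof is in the appendix.

\begin{lem}[Splitting]\label{split}
For distinct points and any $\eta>0$,
\begin{gather}
w_n=n^2\mathcal F(\mu_0)-n\log n+nF_n,\label{split1}\\
\pi\hF=\frac1n\int_{y>\eta}|f_n|^2+\pi\log2\eta+\frac1n\iint_{s\ne t}K_\eta(s-t)\,d\sigma_n\,d\sigma_n .\label{split2}
\end{gather}
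\end{lem}

Assumptions \eqref{A1} and \eqref{A2} are in force from now on. The next result contains \cite[Theorem 3]{SS}.

\begin{theo}[Lower bound]\label{thlow}
For each $a\in\R$, the set of all $P_{\nu_n}$ with $n\ge1$ and $\hF\le a$ is relatively compact. If $P_{\nu_n}\to P$ along a sequence $n\to\infty$ on which $\hF$ is bounded above, then $P$ is admissible and, along that sequence,
\[
\liminf\hF\ge\tW(P)\ge W_*+2\Dc(P).
\]
Moreover, such a limit satisfies $\Dc(P)=0$ only if $P=P_0$.
\end{theo}

Since the minimizer is known, the upper bound is needed only near the crystal. It replaces the recovery sequences of \cite[Theorem 4]{SS}, which we neither use nor reprove.

\begin{theo}[Upper bound]\label{thup}
There are $C>0$ and $\ep_n\to0$, depending only on $V$, with the following property. For every $n$ and every $0<\delta\le\frac12$, there is a set $A_n(\delta)\subset\R^n$ of volume at least $(\delta/C)^n$ on which
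\[
F_n\le W_*+C\delta\log(1/\delta)+\ep_n .
\]
\end{theo}

\subsection{Main results}

The following three statements give Theorems 5, 6 and 7 of \cite{SS}.

\begin{theo}[Fekete sets]\label{thfek}
If $(x_1,\dots,x_n)$ minimizes $w_n$ for each $n$, then
\[
P_{\nu_n}\to P_0,\qquad F_n\to W_*,\qquad\hF\to W_*,\qquad\sum_i\zeta(x_i)\to0 .
\]
\end{theo}

\begin{theo}[Partition function]\label{thZ}
Assume also \eqref{A3}. There are $C>0$ and $\ep_n\to0$, depending only on $V$, such that whenever $n\beta\ge\beta_1$,
\[
\Big|\log Z_n^\beta+\frac\beta2\big(n^2\mathcal F(\mu_0)-n\log n+nW_*\big)\Big|\le n\big(C\log(2+\beta)+\beta\ep_n\big).
\]
\end{theo}

\begin{remark}\rm
The functions $f_1,f_2$ of \cite[Theorem 6]{SS} may thus be taken to be $-W_*/2\mp2C\beta^{-1}\log(2+\beta)$. That statement needs two small corrections. The limit of $f_1,f_2$ is printed there with the opposite sign. Also, the threshold for $n$ is uniform for $\beta$ in compact subsets of $(0,\infty)$, but cannot be uniform up to $\beta=\infty$. Indeed, letting $\beta\to\infty$ at fixed $n$ would force $\min F_n=W_*$. For $V=x^2/2$ one has $W_*=-\frac12$, whereas the discriminant of the Hermite polynomials gives $\min F_n=-\frac12-\frac{\log n}{12n}+O(\frac1n)$.
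\end{remark}

\begin{theo}[Crystallization]\label{thcr}
Assume also \eqref{A3}. There is $C>0$, depending only on $V$, such that the following holds for every $\beta>0$, with $C_\beta=C\beta^{-1}\log(2+\beta)$.
\begin{itemize}
\item[i)] For every Borel set $A\subset\mathcal P(X)$,
\[
\limsup_{n\to\infty}\frac1n\log\Gb(P_{\nu_n}\in A)\le-\frac\beta2\Big(\inf_{\overline A}\tW-W_*-C_\beta\Big).
\]
\item[ii)] The laws of $P_{\nu_n}$ under $\Gb$ form a tight sequence. Each of their limit points is concentrated on admissible $P$ such that
\[
\tW(P)\le\min\tW+C_\beta,\qquad\Dc(P)\le C_\beta/2 .
\]
\item[iii)] As $\beta\to\infty$, the supports of these limit points shrink to $\{P_0\}$.
\end{itemize}
\end{theo}

We do not revisit the supplementary deviation estimates of \cite[Theorem 8]{SS}.

Section \ref{seclow} proves Theorem \ref{thlow}, Section \ref{secup} proves Theorem \ref{thup}, and Section \ref{secrest} proves the other theorems. The appendix contains the proof of Lemma \ref{split}, and shows that fields of finite energy are Herglotz functions. Beyond the facts recalled about $\mu_0$, we use only textbook results, chiefly the theorems of Herglotz, Montel, Prokhorov and Birkhoff.

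\section{Lower bound}\label{seclow}

\subsection{Preliminaries: Herglotz functions and the cut at height $\eta$}

Fix $\om>0$, on which constants may depend. It will be $\max m_0$, except in the proof of Theorem \ref{thmin}. Let $\Hc$ be the set of functions holomorphic in $\{y>0\}$ with $\im f\le\pi\om$ there, extended by $f(\bar z)=\overline{f(z)}$. Put
\[
M=M(f)=1+|f(i)| .
\]
By Herglotz's representation theorem, each $f\in\Hc$ has the form
\begin{equation}\label{herg}
f(z)=i\pi\om\operatorname{sgn}y+a-bz+\int\Big(\frac1{z-t}+\frac t{1+t^2}\Big)d\lambda(t),
\end{equation}
with $a\in\R$, $b\ge0$ and $\lambda$ a positive measure. In particular $\bar\partial f=\pi(\lambda-\om\delta_\R)$. Evaluating at $z=i$ gives $|a|+b+\int(1+t^2)^{-1}d\lambda\le CM$. We estimate the integrand by means of
\begin{equation}\label{integrand}
\frac1{z-t}+\frac t{1+t^2}=\frac1{1+t^2}\Big(\frac{1+z^2}{z-t}-z\Big).
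\end{equation}

\begin{lem}\label{compact}
i) On any compact subset of $\{y>0\}$ we have $C^{-1}M\le1+|f(z)|\le CM$, uniformly in $f\in\Hc$.

ii) $\Hc$ is closed in $L^q_{\rm loc}$, and the induced topology is that of locally uniform convergence in $\{y>0\}$. The sublevel sets of $M$ are compact.
\end{lem}

\begin{proof}
The upper bound in i) follows from \eqref{herg} and \eqref{integrand}. Applying it to the function $w\mapsto f(x+yw)$ gives the lower bound.

The same formulas and Minkowski's inequality give $\|f\|_{L^r(B_R)}\le C_{r,R}M$ for every $r<2$. Taking $r>q$, we see that locally uniform convergence in $\{y>0\}$ implies convergence in $L^q_{\rm loc}$. The converse is the mean value property, and compactness is Montel's theorem.
\end{proof}

For $0\le m\le\om$, let $\Hc_m$ be the set of $f\in\Hc$ satisfying \eqref{dbar}, where $\Lambda$ is locally finite and repeated points are allowed. Convergence in $\Hc$ implies vague convergence of $\lambda$, so $\Hc_m$ is closed. For $f\in\Hc_m$ we have $\lambda=\nu+(\om-m)\,dt$. Hence, for $y>0$,
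\begin{equation}\label{rep}
f(z)=i\pi m+a-bz+\sum_p\Big(\frac1{z-p}+\frac p{1+p^2}\Big),\qquad |a|+b+\sum_p\frac1{1+p^2}\le CM .
\end{equation}

Next we record the properties of $K_\eta$. For real $s,t$ and $y>0$, the residue theorem gives
\begin{equation}\label{res}
\re\int_\R\frac{dx}{(z-s)(\bar z-t)}=2\int_\R\frac{y}{|z-s|^2}\,\frac y{|z-t|^2}\,dx=k_y(s-t),\qquad k_y(t):=\frac{4\pi y}{t^2+4y^2}.
\end{equation}
We have $K_\eta=\int_0^\eta k_y\,dy$ and $\int_\R K_\eta=2\pi^2\eta$. Moreover
\begin{equation}\label{Kprime}
-K_\eta'(t)=\frac{4\pi\eta^2}{t(t^2+4\eta^2)},
\end{equation}
so $K_\eta$ is decreasing and convex on $(0,\infty)$. Finally, the product formula $\prod_{k\ge1}(1+s^2/k^2)=\sinh(\pi s)/(\pi s)$ with $s=2m\eta$ gives
\begin{equation}\label{euler}
\pi\log2\eta+2\sum_{k\ge1}K_\eta(k/m)-2\pi^2m\eta=\pi\log\frac{1-e^{-4\pi m\eta}}{2\pi m}.
\end{equation}

The next lemma is a local version of \eqref{split2}. For $f\in\Hc$ the function $|f|$ is even in $y$, so we may replace each cut-off by its even part in $y$, and we do so.

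\begin{lem}\label{local}
Let $f\in\Hc_m$ have distinct points. Let $\chi:\R^2\to[0,1]$ be even in $y$, $(L+1)$-Lipschitz and supported in $\{|x|\le1\}$. Then, with $S=\Lambda\cap[-2,2]$ and $0<\eta\le1$,
\[
W(f,\chi)=\int_{y>\eta}\chi|f|^2+\pi\log(2\eta)\sum_p\chi(p)+\sum_{p\ne p'\in S}\chi(p)K_\eta(p-p')+O(\sqrt\eta\,M^2).
\]
The implied constant depends only on $\om$ and $L$.
\end{lem}

\begin{proof}
By symmetry, $W(f,\chi)$ may be computed in the upper half-plane without the factor $\frac12$. It remains to evaluate the part in the strip $\{0<y<\eta\}$.

By \eqref{rep} and \eqref{integrand}, $\#S\le CM$, and on $[-1,1]\times(0,\eta)$ we have $f=\sum_{p\in S}(z-p)^{-1}+h$ with $|h|\le CM$. For $p\in S$, the integral of $|z-p|^{-1}$ over $[-3,3]\times(0,\eta)$ is at most $C\sqrt\eta$. The terms of $\chi|f|^2$ which contain $h$ therefore contribute $O(\sqrt\eta M^2)$.

There remain the terms $\chi(z)\re\big[(z-p)^{-1}(\bar z-p')^{-1}\big]$ with $p,p'\in S$, which we integrate over the whole strip. Replacing $\chi(z)$ by $\chi(p)$ costs $O(\sqrt\eta)$ for each of them. Indeed, we may use $|\chi(z)-\chi(p)|\le C|z-p|$ where $|x|\le3$, and the decay of the integrand elsewhere. For $p\ne p'$ we then obtain $\chi(p)K_\eta(p-p')$, by \eqref{res}. For $p=p'$, after removing $B(p,\ep)$, we obtain
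\[
\chi(p)\int_0^\pi\log\frac\eta{\ep\sin\vartheta}\,d\vartheta=\pi\chi(p)\log\frac{2\eta}\ep .
\]
Adding $\pi\log\ep\sum_p\chi(p)$ gives the result.
\end{proof}

To apply this to $\chi_R$, let $\varphi(x)=(1-|x|)_+$ and write
\begin{equation}\label{partition}
\chi_R=\sum_{|k|<R/2+1}\chi_R\,\varphi(\cdot-k),\qquad k\in\Z .
\end{equation}
All but at most six of the terms are equal to $\varphi(\cdot-k)$.

\subsection{Stationary fields}

This is the central step. For a translation-invariant probability $Q$ on $\Hc_m$, with expectation $\Ex$, set
\[
A(y)=\Ex|f(iy)|^2,\qquad e_\eta(Q)=\int_\eta^\infty A(y)\,dy+\pi m\log2\eta,\qquad
\langle h\rangle=\Ex\sum_{p\in[0,1)}h(p).
\]
Here points are counted with multiplicity, and repeated points are ordered arbitrarily. The distances $g_k(p)$ are a.s.\ well defined, since a stationary configuration a.s.\ has no last point.

Suppose that $G(p,x)\ge0$ depends on the configuration in a translation-covariant way. Then
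\begin{equation}\label{campbell}
\Ex\sum_pG(p,0)=\Big\langle\int_\R G(p,x)\,dx\Big\rangle .
\end{equation}
To see this, average the left side over $x\in[0,1)$, and translate by $-j$ the terms with $p\in[j,j+1)$.

\begin{pro}\label{stat}
Let $m>0$ and assume $\int_1^\infty A<\infty$.
\begin{itemize}
\item[i)] The intensity $\langle1\rangle$ is equal to $m$. The limit $e(Q)=\lim_{\eta\to0}e_\eta(Q)$ exists in $(-\infty,+\infty]$, and for every $\eta>0$,
\begin{equation}\label{formula}
e(Q)=e_\eta(Q)+2\sum_{k\ge1}\langle K_\eta(g_k)\rangle-2\pi^2m^2\eta .
\end{equation}
Also $e_\eta(Q)\ge-\pi^2m^2$ for $\eta\le\frac12$.
\item[ii)] We have
\[
e(Q)\ge-\pi m\log(2\pi m)+2\pi\sum_{k\ge1}\langle\psi(mg_k/k)\rangle ,
\]
and the sum vanishes only if $Q=P_{\Z/m}$.
\item[iii)] If $e(Q)<\infty$, then $f\in\Ac_m$ a.s.\ and $\Ex W(f)=e(Q)$.
\end{itemize}
\end{pro}

\begin{proof}
{\it Step 1: proof of i).} By Lemma \ref{compact}, $\Ex M^2<\infty$, and the functions $\Ex f(z)$ and $\Ex[f(z)^2]$ are holomorphic in $\{y>0\}$. They do not depend on $x$, so they are constant. They vanish because $A$ is integrable at infinity.

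By \eqref{rep},
\[
u:=\pi m-\im f=by+\sum_pu_p,\qquad u_p=\frac y{|z-p|^2}.
\]
Taking expectations and using \eqref{campbell} gives $\pi m=y\,\Ex b+\pi\langle1\rangle$ for all $y>0$. Thus $b=0$ a.s.\ and $\langle1\rangle=m$.

Since $|f|^2=2(\im f)^2+\re f^2$, we have $A(y)=2\Ex u^2-2\pi^2m^2$. Expand $u^2=\sum_pu_p^2+2\sum_p\sum_ku_pu_{p+g_k(p)}$ and apply \eqref{campbell} and \eqref{res}. This yields
\[
A(y)=\frac{\pi m}y+2\sum_{k\ge1}\langle k_y(g_k)\rangle-2\pi^2m^2 .
\]
Integrating over $\eta'<y<\eta$, we find
\[
e_{\eta'}(Q)=e_\eta(Q)+2\sum_{k\ge1}\Big\langle\int_{\eta'}^\eta k_y(g_k)\,dy\Big\rangle-2\pi^2m^2(\eta-\eta').
\]
Monotone convergence as $\eta'\to0$ proves \eqref{formula}. The choice $\eta=\frac12$ proves the last assertion of i).

\smallskip
{\it Step 2: proof of ii).} A real number lies in at most $k$ of the intervals $[p,p+g_k(p))$. By \eqref{campbell} it follows that $\langle g_k\rangle\le k$, that is, $\langle g_k-k/m\rangle\le0$. Write
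\[
K_\eta(g)=K_\eta(k/m)+K_\eta'(k/m)\,(g-k/m)+B_{\eta,k}(g),
\]
where $B_{\eta,k}\ge0$ by convexity. Since $K_\eta'<0$, the linear term has a nonnegative average. We insert this in \eqref{formula}, discard $\int_\eta^\infty A\ge0$, and use \eqref{euler}:
\[
e(Q)\ge\pi m\log\frac{1-e^{-4\pi m\eta}}{2\pi m}+2\sum_{k\ge1}\langle B_{\eta,k}(g_k)\rangle .
\]
As $\eta\to\infty$, \eqref{kernel} shows that $B_{\eta,k}(g)\to\pi\psi(mg/k)$. Fatou's lemma gives the inequality.

If the sum vanishes, then a.s.\ $\Lambda$ is either empty or a translate of $\frac1m\Z$. The first case has probability zero because $\langle1\rangle=m$. By \eqref{rep} with $b=0$, $f$ differs from the corresponding translate of $f^m$ by a constant. This constant is zero, since $\int_1^\infty|f(iy)|^2dy<\infty$ a.s. Stationarity makes the translation uniform.

\smallskip
{\it Step 3: proof of iii).} Since $K_\eta(0)=+\infty$, \eqref{formula} shows that the points are a.s.\ distinct. By Birkhoff's theorem $\nu(I_R)/R$ is a.s.\ bounded for $R>1$, so $f\in\Ac_m$. For every $\chi$ as in Lemma \ref{local}, that lemma with $\eta=1$ gives
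\[
|W(f,\chi)|\le Y(f):=\int_{[-1,1]\times(1,\infty)}|f|^2+\sum_{p\ne p'\in S}K_1(p-p')+CM^2 ,
\]
and $\Ex Y<\infty$ by \eqref{formula}. Hence $Y(\theta_kf)=o(|k|)$ a.s., and the six exceptional terms in \eqref{partition} contribute $o(R)$. By Birkhoff's theorem,
\[
W(f)=\lim_{R\to\infty}\frac1R\sum_{|k|\le R/2}W(\theta_kf,\varphi)\quad\text{a.s.},\qquad \Ex W(f)=\Ex W(f,\varphi).
\]
Taking expectations in Lemma \ref{local}, we get
\[
|\Ex W(f,\varphi)-e_\eta(Q)|\le C\sum_{k\ge1}\langle K_\eta(g_k)\rangle+C\sqrt\eta\,\Ex M^2 .
\]
The right side tends to $0$ with $\eta$, by dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thlow}}

Take $\om=\max m_0$. For $y>0$ we have $\im f_n\le\int y\,m_0'(t)|z-t|^{-2}dt\le\pi\om$, so all the translates of $f_n$ belong to $\Hc$. In the last term of \eqref{split2}, only the interaction between the points and the background is negative, and it is at least $-4\pi^2\om\eta$. Therefore
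\begin{equation}\label{finite}
\frac1n\int_{y>\eta}|f_n|^2+\pi\log2\eta\le\pi\hF+4\pi^2\om\eta .
\end{equation}
With $\eta=\frac12$ and Lemma \ref{compact} i), this gives $\hF\ge-C$ and
\[
\int M^2\,dP_{\nu_n}\le C+\frac Cn\int_{1<y<2}|f_n|^2\le C(1+|\hF|).
\]
Relative compactness follows from Lemma \ref{compact} ii) and Prokhorov's theorem.

Let $P$ be a limit as in the statement. Its first marginal is uniform, and we denote its disintegration by $(P^x)_{x\in\Sigma}$. Applying $\theta_t$ to the field in $P_{\nu_n}$ amounts to shifting the mark by $t/n$, and $|\Sigma\,\triangle\,(\Sigma+t/n)|\to0$. Testing against products of bounded continuous functions of $x$ and of $f$, we see that $P$ is invariant under $(x,f)\mapsto(x,\theta_tf)$. So, for a.e.\ $x$, $P^x$ is invariant under rational translations, and then under all translations by continuity. This gives the invariance required for admissibility.

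Each $(x,f)$ in the support of $P$ is a limit of pairs $(\xi_n,\theta_{n\xi_n}f_n)$. The backgrounds $m_0(\xi_n+\cdot/n)$ converge locally uniformly to $m_0(x)$. The translated point measures therefore converge vaguely, and their limit is again a locally finite sum of unit masses. Thus $f\in\Hc_{m_0(x)}$.

The function $f\mapsto\int_\eta^\infty|f(iy)|^2dy$ is nonnegative and lower semicontinuous on $\Hc$. Its integral against $|\Sigma|P_{\nu_n}$ is at most $\frac1n\int_{y>\eta}|f_n|^2$. Since $\int m_0=1$, \eqref{finite} yields
\[
\int_\Sigma e_\eta(P^x)\,dx\le\pi\liminf\hF+4\pi^2\om\eta .
\]
Proposition \ref{stat} thus applies to almost every $P^x$. By its item i) and Fatou's lemma,
\[
\int_\Sigma e(P^x)\,dx\le\pi\liminf\hF<\infty .
\]
By item iii), $P$ is admissible and the left side equals $\pi\tW(P)$. Here Fubini's theorem applies because $W$ is bounded below by Theorem \ref{thmin}, whose proof does not use the present theorem. Item ii) gives the remaining assertions. \qed

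\section{Upper bound}\label{secup}

We prove Theorem \ref{thup} by placing the points near the quantiles of $\mu_0$. Let $N(x)=n\mu_0((-\infty,x])$. Let $A_n(\delta)$ be the set of configurations which, after reordering, satisfy
\[
x_i\in\Sigma,\qquad i-\delta\le N(x_i)\le i\qquad(1\le i\le n).
\]
These $n$ cells are disjoint and each has $\mu_0$-measure $\delta/n$. Hence
\[
|A_n(\delta)|\ge n!\Big(\frac\delta{n\om}\Big)^n\ge\Big(\frac\delta{e\om}\Big)^n .
\]
On this set $F_n=\hF$. We fix $\delta$ and $\eta$, take any sequence of configurations in $A_n(\delta)$, and estimate the terms of \eqref{split2}.

\smallskip
{\it Step 1: the field above the cut.} The function $D(t)=\sigma_n((-\infty,t])$ satisfies $|D|\le1$, and vanishes outside an interval of length $n\operatorname{diam}\Sigma$. In particular $\nu_n/n\to\mu_0$ weakly. Integrating by parts gives $f_n(z)=-\int D(t)(z-t)^{-2}dt$, so Young's inequality yields $\|f_n(\cdot+iy)\|_2\le\pi\|D\|_2/y$. Therefore
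\[
\frac1n\int_{y>\eta}|f_n|^2\le\frac{\pi^2\operatorname{diam}\Sigma}\eta .
\]

{\it Step 2: the short-range interaction.} Since $m_0$ is uniformly continuous and $K_\eta$ is integrable, $(K_\eta*m_0')(nx)\to2\pi^2\eta\,m_0(x)$ uniformly. The two terms of \eqref{split2} which involve the background and $K_\eta$ thus have a sum converging to $-2\pi^2\eta\int m_0\,d\mu_0$.

For the points, note that $\int_{x_i'}^{x_{i+k}'}m_0'\ge k-\delta$. This gives $x_{i+k}'-x_i'\ge k/(2\om)$ in all cases. By uniform continuity it also gives, for fixed $k$ and $\ep>0$,
\[
x_{i+k}'-x_i'\ge\frac{k-\delta}{m_0(x_i)+\ep}\qquad\text{for $n$ large and all }i\le n-k .
\]
The first bound dominates the sum over $k$, because $\sum_kK_\eta(k/(2\om))<\infty$. Letting $n\to\infty$ and then $\ep\to0$ in the second, we obtain
\[
\limsup_{n\to\infty}\frac1n\sum_{i\ne j}K_\eta(x_i'-x_j')\le2\int\sum_{k\ge1}K_\eta\Big(\frac{k-\delta}{m_0}\Big)\,d\mu_0 .
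\]
By \eqref{Kprime}, for $0<m\le\om$,
\[
\sum_{k\ge1}\Big(K_\eta\Big(\frac{k-\delta}m\Big)-K_\eta\Big(\frac km\Big)\Big)\le C\delta\sum_{k\ge1}\min\Big(\frac1k,\frac{\eta^2}{k^3}\Big)\le C\delta\log(2+\eta).
\]

{\it Step 3: conclusion.} We add these estimates and use \eqref{euler}, whose right side is at most $-\pi\log(2\pi m)$. With the choice $\eta=1/\delta$ this gives
\[
\limsup_{n\to\infty}\ \sup_{A_n(\delta)}F_n\le W_*+C\delta\log(1/\delta).
\]
The error can be made uniform in $\delta$ because $A_n(\delta)$ increases with $\delta$. Indeed, let $\ep_n$ be the supremum over $\delta$ of the positive part of $\sup_{A_n(\delta)}F_n-W_*-2C\delta\log(1/\delta)$. It is finite, since the points are separated. Comparing each $\delta$ with the smallest of $2^{-1},\dots,2^{-j}$ that is at least $\delta$, we get $\limsup\ep_n\le Cj2^{-j}$ for every $j$. Hence $\ep_n\to0$. \qed

\section{Proofs of Theorems \ref{thmin}, \ref{thfek}, \ref{thZ} and \ref{thcr}}\label{secrest}

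\subsection{Proof of Theorem \ref{thmin}}

Take $\om=m$. For $y>0$ we have $f^m(z)=-2\pi im\sum_{k\ge1}e^{2\pi ikmz}$. The mean of $|f^m|^2$ at height $y$ is therefore $4\pi^2m^2\sum_ke^{-4\pi kmy}$. The translates of $f^m$ have bounded $M$ and separated points. So Lemma \ref{local} and \eqref{partition} give, for $\eta\le1$,
\[
W(f^m)=-\pi m\log(1-e^{-4\pi m\eta})+\pi m\log2\eta+O(\sqrt\eta).
\]
Letting $\eta\to0$ shows that $W(f^m)=-\pi m\log(2\pi m)$. The same computation applies to the translates of $f^m$.

Now let $f\in\Ac_m$ with $W(f)<+\infty$. By Lemma \ref{isherg} in the appendix, $f\in\Hc_m$. Put $T_R=\sum_{|k|<R/2+1}M(\theta_kf)^2$. Lemma \ref{compact} i) gives, for large $R$,
\[
T_R\le CR+C\int_{y>1}\chi_R|f|^2 .
\]
Summing Lemma \ref{local} over \eqref{partition} and dropping the pair terms gives, for $\eta\le\frac12$,
\begin{equation}\label{det}
W(f,\chi_R)\ge\int_{y>\eta}\chi_R|f|^2+\pi\log(2\eta)\,\nu(I_R)-C\sqrt\eta\,T_R .
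\end{equation}
We know that $W(f,\chi_R)\le CR$ and $\nu(I_R)\le CR$ for large $R$, where constants now depend on $f$. Choosing one small value of $\eta$ in \eqref{det}, we absorb the last term and obtain $T_R\le CR$.

The measures $Q_R=\frac1R\int_{I_R}\delta_{\theta_tf}\,dt$ thus have bounded $\int M^2dQ_R$. Along some sequence $R\to\infty$ they converge to a translation-invariant probability $Q$ on $\Hc_m$, and $Q_{R-2}$ and $Q_{R+2}$ have the same limit. Lower semicontinuity, applied to $Q_{R-2}$, gives
\[
\liminf\frac1R\int_{y>\eta}\chi_R|f|^2\ge\int_\eta^\infty A(y)\,dy .
\]
In particular, Proposition \ref{stat} applies to $Q$, which has intensity $m$.

The function $\nu([0,1])$ is upper semicontinuous on $\Hc_m$. It is bounded by $CM$, hence uniformly integrable under the $Q_R$. Since $\nu(I_R)\le\int_{I_{R+2}}\nu([t,t+1])\,dt$, we deduce that $\limsup\nu(I_R)/R\le m$ along the sequence.

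As $\log2\eta\le0$, dividing \eqref{det} by $R$ now gives $W(f)\ge e_\eta(Q)-C\sqrt\eta$. We let $\eta\to0$ and use Proposition \ref{stat} ii):
\[
W(f)\ge e(Q)\ge-\pi m\log(2\pi m).
\]
This proves the theorem. \qed

\subsection{Proof of Theorem \ref{thfek}}

Theorem \ref{thlow} has two immediate consequences:
\begin{gather}
\liminf_{n\to\infty}\ \inf\hF\ge W_*,\label{inf}\\
\limsup\hF\le W_*\text{ along a sequence }n\to\infty\quad\Longrightarrow\quad P_{\nu_n}\to P_0\text{ along it}.\label{rigid}
\end{gather}
By \eqref{split1}, minimizers of $w_n$ minimize $F_n$. Theorem \ref{thup} with $\delta\to0$ gives $\limsup F_n\le W_*$ for them. Since $F_n-\hF=2\sum_i\zeta(x_i)\ge0$, all the claims follow from \eqref{inf} and \eqref{rigid}. \qed

\subsection{Proof of Theorems \ref{thZ} and \ref{thcr}}

Let $\mathcal Z=Z_n^\beta\exp\big(\frac\beta2(n^2\mathcal F(\mu_0)-n\log n)\big)$. By \eqref{split1},
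\[
\mathcal Z=\int_{\R^n}e^{-\frac{n\beta}2F_n}\,dx=\int_{\R^n}e^{-\frac{n\beta}2\hF}\prod_ie^{-n\beta\zeta(x_i)}\,dx .
\]
Restricting the integral to $A_n(\delta)$ with $\delta=1/(2+\beta)$, we find
\begin{equation}\label{Zlow}
\frac1n\log\mathcal Z\ge-\frac\beta2(W_*+\ep_n)-C\log(2+\beta).
\end{equation}
Since $\zeta=V/2-\log|x|+O(1)$ at infinity, \eqref{A3} shows that $J=\int e^{-\beta_1\zeta}dx$ is finite. For $n\beta\ge\beta_1$ we have $\int e^{-n\beta\zeta}dx\le J$, and hence $\mathcal Z\le J^n\exp(-\frac{n\beta}2\inf\hF)$. Together with \eqref{inf} and \eqref{Zlow}, this proves Theorem \ref{thZ}, after enlarging $\ep_n$.

The same bounds give, if the constant in $C_\beta$ is large enough,
\begin{equation}\label{tail}
\Gb(\hF\ge a)\le\frac{J^ne^{-n\beta a/2}}{\mathcal Z}\le\exp\Big(-\frac{n\beta}2\Big(a-W_*-\frac{C_\beta}2-\ep_n\Big)\Big).
\end{equation}
Suppose that $a<\inf_{\overline A}\tW$. By Theorem \ref{thlow}, for large $n$ the condition $P_{\nu_n}\in A$ implies $\hF\ge a$. So \eqref{tail} proves item i) of Theorem \ref{thcr}.

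Next, let $\mathcal K_j^\beta$ be the closure of the set of all $P_{\nu_n}$ with $n\ge j$ and $\hF\le W_*+C_\beta$. It is compact by Theorem \ref{thlow}, and $\Gb(P_{\nu_n}\in\mathcal K_j^\beta)\to1$ as $n\to\infty$ by \eqref{tail}. The laws of $P_{\nu_n}$ are therefore tight, and every limit point is carried by $\mathcal K^\beta=\bigcap_j\mathcal K_j^\beta$. Each $P\in\mathcal K^\beta$ is a limit of measures $P_{\nu_n}$ with $n\to\infty$ and $\hF\le W_*+C_\beta$. Theorem \ref{thlow} then gives item ii).

Finally, let $\beta\to\infty$ along a sequence, and pick one element in each $\mathcal K^\beta$. These elements lie at distance $o(1)$ from measures $P_{\nu_n}$ with $n\to\infty$ and $\limsup\hF\le W_*$. By \eqref{rigid} they converge to $P_0$, which proves item iii). \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{split}}

Write $\nu_n=n\mu_0+\rho$, where $\rho$ has total mass zero. Expanding $w_n$ gives
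\[
w_n=n^2\mathcal F(\mu_0)+2n\int(\zeta+c)\,d\rho-\iint_{s\ne t}\log|s-t|\,d\rho\,d\rho .
\]
The middle term is $2n\sum_i\zeta(x_i)$. Since $\iint_{s\ne t}d\rho\,d\rho=-n$, dilating by $n$ turns the last term into $n\hF-n\log n$. This is \eqref{split1}.

By \eqref{res}, $\int_\R|f_n(x+iy)|^2dx=\iint k_y(s-t)\,d\sigma_n\,d\sigma_n$. We integrate over $\eta<y<Y$ and let $Y\to\infty$. The upper endpoint contributes nothing in the limit, because $\sigma_n$ is neutral and compactly supported. Thus
\[
\int_{y>\eta}|f_n|^2=-\frac\pi2\iint\log\big((s-t)^2+4\eta^2\big)\,d\sigma_n\,d\sigma_n .
\]
The diagonal contributes $-\pi n\log2\eta$ to the right side. Now \eqref{kernel} gives \eqref{split2}. \qed

\subsection{Fields of finite energy are Herglotz functions}

The definition of $\Ac_m$ imposes neither symmetry nor growth on $f$. Both follow from a crude polynomial estimate.

\begin{lem}\label{isherg}
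If $f\in\Ac_m$ and $W(f)<+\infty$, then $f\in\Hc_m$, with $\om=m$.
\end{lem}

\begin{proof}
Constants may depend on $f$. The bound $\nu(I_R)\le CR$ implies $\sum_p(1+p^2)^{-1}<\infty$, so
\[
f_0(z)=i\pi m\operatorname{sgn}y+\sum_p\Big(\frac1{z-p}+\frac p{1+p^2}\Big)
\]
belongs to $\Hc_m$. Since $\bar\partial(f-f_0)=0$, the function $h=f-f_0$ is entire. We must show that it is a real constant.

Take $R$ large, so that $W(f,\chi)\le CR$ with $\chi=\chi_R$. Let $B=[-R,R]^2$ and $H^2=\int_B\chi|h|^2$. Let $s(z)=\sum_{|p|\le2R}(z-p)^{-1}$, a sum of $O(R)$ terms. On $B$ we have $f_0=s+v$ with $|v|\le CR$, and
\begin{equation}\label{crude}
|f|^2\ge|s|^2+\tfrac12|h|^2-|v|^2-2|s||v|-2|s||h| .
\end{equation}
We integrate this against $\chi$ over $B$. The terms containing $v$ contribute $O(R^4)$.

For $p\ne p'$, the function $\re[(z-p)^{-1}(\bar z-p')^{-1}]$ is negative only in the disk of diameter $[p,p']$. By scaling, the integral of its modulus over that disk is an absolute constant. For $p=p'$, the Lipschitz bound gives
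\[
\int_{\ep<|z-p|<1}\frac\chi{|z-p|^2}+2\pi\chi(p)\log\ep\ge-2\pi L .
\]
The renormalized contribution of $|s|^2$ is therefore at least $-CR^2$.

For the last term of \eqref{crude}, fix $p$ and let $r=\chi(p)/(4L)$. Outside $B(p,r)$ we have $\chi\le5L|z-p|$. By the Cauchy--Schwarz inequality, this region contributes at most $C\sqrt R\,H$ to $\int_B\chi|h|/|z-p|$. If $r>0$, then $\chi$ lies between $\chi(p)/2$ and $3\chi(p)/2$ on $B(p,2r)$. The mean value inequality then gives $|h|\le CH/(r\sqrt{\chi(p)})$ on $B(p,r)$, so this disk contributes at most $CH$. Summing over $p$ and collecting the terms, we obtain
\[
CR\ge2W(f,\chi)\ge\tfrac12H^2-CR^{3/2}H-CR^4 .
\]
Hence $H\le CR^2$. By the mean value inequality $|h|\le CR$ on $B(0,R/4)$, for all large $R$. Thus $h$ is a polynomial.

Finally, $f$ is square integrable on $\{|x|<1,\ |y|>1\}$, so $f(iy)\to0$ as $y\to\pm\infty$, again by the mean value inequality. By dominated convergence $f_0(iy)=o(|y|)$, and so $h$ is constant. It is the limit of both $-f_0(iy)$ and $-f_0(-iy)$ as $y\to+\infty$. These are complex conjugates, so $h$ is real.
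\end{proof}

\begin{thebibliography}{SWY}

\bibitem[AW]{AW} M. Aizenman, S. Warzel, On the ubiquity of the Cauchy distribution in spectral problems, {\it Probab. Theory Related Fields} {\bf 163} (2015). arXiv:1312.7769.

\bibitem[CK]{CK} H. Cohn, A. Kumar, Universally optimal distribution of points on spheres, {\it J. Amer. Math. Soc.} {\bf 20} (2007), 99--148.

\bibitem[Le1]{Le1} T. Lebl\'e, A uniqueness result for minimizers of the 1D log-gas renormalized energy, {\it J. Funct. Anal.} {\bf 268} (2015). arXiv:1408.2283.

\bibitem[Le2]{Le2} T. Lebl\'e, Logarithmic, Coulomb and Riesz energy of point processes, {\it J. Stat. Phys.} {\bf 162} (2016), 887--923.

\bibitem[LS]{LS} T. Lebl\'e, S. Serfaty, Large deviation principle for empirical fields of Log and Riesz gases, {\it Invent. Math.} {\bf 210} (2017), 645--757.

\bibitem[Lew]{Lew} M. Lewin, Coulomb and Riesz gases: the known and the unknown, {\it J. Math. Phys.} {\bf 63} (2022). arXiv:2202.09240.

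\bibitem[PS1]{PS1} M. Petrache, S. Serfaty, Next order asymptotics and renormalized energy for Riesz interactions, {\it J. Inst. Math. Jussieu} {\bf 16} (2017), 501--569.

\bibitem[PS2]{PS2} M. Petrache, S. Serfaty, Crystallization for Coulomb and Riesz interactions as a consequence of the Cohn--Kumar conjecture, {\it Proc. Amer. Math. Soc.} {\bf 148} (2020), 3047--3057.

\bibitem[RS]{RS} N. Rougerie, S. Serfaty, Higher-dimensional Coulomb gases and renormalized energy functionals, {\it Comm. Pure Appl. Math.} {\bf 69} (2016), 519--605.

\bibitem[ST]{ST} E. Saff, V. Totik, {\it Logarithmic Potentials with External Fields}, Springer, 1997.

\bibitem[SS]{SS} E. Sandier, S. Serfaty, 1D log gases and the renormalized energy: crystallization at vanishing temperature, {\it Probab. Theory Related Fields} {\bf 162} (2015). arXiv:1303.2968.

\bibitem[SWY]{SWY} M. Sodin, A. Wennman, O. Yakir, The random Weierstrass zeta function I. Existence, uniqueness, fluctuations, arXiv:2210.09882.

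\bibitem[Ve]{Ve} W. J. Ventevogel, On the configuration of a one-dimensional system of interacting particles with minimum potential energy per particle, {\it Physica A} {\bf 92} (1978), 343--361.

\end{thebibliography}
\end{document}
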